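\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Park's maximal inequality]{A short proof of Park's maximal inequality on Triebel-Lizorkin spaces for $p=\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce Park's $\dot F_\infty^{s,q}$-variant of the Fefferman-Stein maximal inequality from the scalar Hardy-Littlewood theorem and a geometric series. The proof shows that the Fourier support hypothesis in the original statement can be dropped, and it gives the optimal dependence of the constant on the damping exponent.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

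\subsection{Motivation}

The scale of Triebel-Lizorkin spaces $\dot F_p^{s,q}$ contains the Lebesgue, Hardy, and Sobolev spaces when $p<\infty$, and $BMO$ when $p=\infty$. For finite $p$, much of its theory rests on the vector-valued maximal inequality of Fefferman and Stein \cite{Fe_St}. Park \cite{Park1} found a substitute for $p=\infty$, with applications to Fourier multipliers, pseudo-differential operators, and embeddings. His proof goes through a sampling expansion of band-limited functions and occupies several pages. The aim of this note is to prove the same inequality in a few lines, with no Fourier analysis.

All functions are defined on $\mathbb R^d$. Cubes have sides parallel to the axes, and inclusions between cubes are understood up to null sets. A cube $Q$ has side length $l(Q)$ and characteristic function $\chi_Q$, and $3Q$ is the concentric cube of side length $3l(Q)$. We write $\mathcal D$ for the family of dyadic cubes and $\mathcal D_\mu$ for those of side length $2^{-\mu}$.

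\subsection{Maximal inequalities}

For $0<r<\infty$ and measurable $f$ put
\begin{equation*}
\langle f\rangle_{r,Q}:=\Big(\frac1{|Q|}\int_Q|f(y)|^r\,dy\Big)^{1/r},
\qquad
\mathcal M_rf(x):=\sup_{Q\ni x}\langle f\rangle_{r,Q},
\end{equation*}
where $Q$ ranges over all cubes, dyadic or not. The Hardy-Littlewood theorem \cite[Chapter I]{St}, applied to $|f|^r$ in $L^{q/r}$, states that
\begin{equation}\label{hl}
\Vert\mathcal M_rf\Vert_{L^q}\lesssim_{d,q,r}\Vert f\Vert_{L^q},\qquad 0<r<q<\infty.
\end{equation}
As usual, ``$\lesssim$'' denotes an inequality up to a constant factor, and ``$\approx$'' a two-sided one.

The operator $\mathcal M_r$ is not bounded for the sequence quasi-norm that defines $\dot F_\infty^{s,q}$ when $q<\infty$ \cite[Theorem 1.1]{Park1}. Park's remedy is to damp the averages over large cubes.

\begin{definition}[\cite{Park1}]
Given $k\in\mathbb Z$, $0<r<\infty$, and $\epsilon\ge0$, let
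\begin{equation*}
\mathcal M_r^{k,\epsilon}f(x):=\sup_{Q\ni x,\ 2^kl(Q)\le1}\langle f\rangle_{r,Q}
+\sup_{Q\ni x,\ 2^kl(Q)>1}\big(2^kl(Q)\big)^{-\epsilon}\langle f\rangle_{r,Q}.
\end{equation*}
\end{definition}

We prove his inequality in the following form.

\begin{theorem}\label{main}
Let $0<r<q<\infty$, $\epsilon>0$, $\mu\in\mathbb Z$, and $P\in\mathcal D_\mu$. Every sequence $\{f_k\}_{k\ge\mu}$ of measurable functions satisfies
\begin{equation}\label{mainineq}
\begin{split}
&\Big(\frac1{|P|}\int_P\sum_{k=\mu}^\infty\big(\mathcal M_r^{k,\epsilon}f_k(x)\big)^q\,dx\Big)^{1/q}\\
&\qquad\le\frac{C}{(1-2^{-\epsilon q})^{1/q}}
\sup_{R\in\mathcal D_\mu}\Big(\frac1{|R|}\int_R\sum_{k=\mu}^\infty|f_k(x)|^q\,dx\Big)^{1/q},
\end{split}
\end{equation}
where $C$ depends only on $d$, $q$, and $r$.
\end{theorem}

For $\lambda>0$ let $\mathcal E(\lambda)$ consist of the tempered distributions with Fourier support in $\{|\xi|\le2\lambda\}$. These are smooth functions of at most polynomial growth. The main result of Park \cite[Theorem 1.3]{Park1} is the special case of Theorem \ref{main} in which $f_k\in\mathcal E(A2^k)$ for some $A>0$, with a constant that may depend on $A$.

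The Fourier support does matter when one passes to Peetre's maximal function
\begin{equation*}
\mathfrak M_{\sigma,2^k}f(x):=\sup_{y\in\mathbb R^d}\frac{|f(x-y)|}{(1+2^k|y|)^\sigma}.
\end{equation*}
The link is the next lemma, which is Park's refinement \cite[Lemma 1.2]{Park1} of an estimate of Peetre \cite{Pe}. It plays no part in the proof of Theorem \ref{main}, and we prove it only to make the corollary below self-contained.

\begin{lemma}\label{peetre}
Let $A>0$, $0<r<\infty$, $\epsilon\ge0$, and $\sigma=\epsilon+d/r$. If $k\in\mathbb Z$ and $f\in\mathcal E(A2^k)$, then
\begin{equation*}
\mathfrak M_{\sigma,2^k}f(x)\lesssim_{A,d,r,\epsilon}\mathcal M_r^{k,\epsilon}f(x),\qquad x\in\mathbb R^d.
\end{equation*}
\end{lemma}

Given $\sigma>d/q$, choose $r$ with $d/\sigma<r<q$ and put $\epsilon=\sigma-d/r>0$. Theorem \ref{main} and Lemma \ref{peetre} then give \cite[Corollary 1.4]{Park1}.

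\begin{corollary}\label{cor}
Let $A>0$, $0<q<\infty$, and $\sigma>d/q$. If $\mu\in\mathbb Z$, $P\in\mathcal D_\mu$, and $f_k\in\mathcal E(A2^k)$ for $k\ge\mu$, then
\begin{equation*}
\Big(\frac1{|P|}\int_P\sum_{k=\mu}^\infty\big(\mathfrak M_{\sigma,2^k}f_k\big)^q\,dx\Big)^{1/q}
\lesssim_{A,d,q,\sigma}
\sup_{R\in\mathcal D_\mu}\Big(\frac1{|R|}\int_R\sum_{k=\mu}^\infty|f_k|^q\,dx\Big)^{1/q}.
\end{equation*}
\end{corollary}

\begin{remark}
The factor $(1-2^{-\epsilon q})^{-1/q}$ in \eqref{mainineq} has the right size for every $\epsilon>0$, even if $f_k\in\mathcal E(2^k)$. The conditions $r<q$ in Theorem \ref{main} and $\sigma>d/q$ in Corollary \ref{cor} cannot be relaxed. See Section \ref{example}.
\end{remark}

The proof in \cite{Park1} expands each $f_k$ in a sampling series and establishes a localized inequality of Plancherel-P\'olya type for the samples. It then estimates the nearby part of the series by two applications of \eqref{hl}, and the distant part in four separate cases. We leave $f_k$ intact and instead sort the cubes in the definition of $\mathcal M_r^{k,\epsilon}$, comparing $l(Q)$ with $l(P)$ rather than with $2^{-k}$. Small cubes see only $3P$. Averages over large cubes are already bounded by the supremum in \eqref{mainineq}, and the damping makes them summable in $k$.

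Separating the cubes near $P$ from the others is a classical device. Bennett, DeVore, and Sharpley \cite{Be_De_Sh} used it for the maximal operator on $BMO$, and a near/far decomposition also appears in the treatment of $p=\infty$ by Frazier and Jawerth \cite[Section 5]{Fr_Ja}. Our contribution is the observation that this device alone proves Park's theorem. We are not aware of an earlier proof of this kind; the theorem is restated in \cite[Section 2.2]{Park2} with the Fourier support hypothesis still in place. Related estimates for Peetre's maximal function, with a supremum over cubes of all sizes, are due to Bui and Taibleson \cite{Bu_Ta} and, in the anisotropic setting, to Koppensteiner, van Velthoven, and Voigtlaender \cite{Ko_Ve_Vo}.

Section \ref{application} recalls what the inequalities say about $\dot F_\infty^{s,q}$. The proofs are in Section \ref{proofs}, which can be read at once, and the examples are in Section \ref{example}.

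\section{\textbf{Applications in $\dot F_\infty^{s,q}$}}\label{application}

Fix a Schwartz function $\phi$ with $\widehat\phi$ supported in $\{1/2\le|\xi|\le2\}$ and $\sum_{k\in\mathbb Z}\widehat\phi(2^{-k}\xi)=1$ for $\xi\ne0$, and write $\phi_k:=2^{kd}\phi(2^k\cdot)$. Let $s\in\mathbb R$ and $0<q<\infty$. For a tempered distribution $f$, taken modulo polynomials, put $f_k:=2^{sk}\phi_k*f\in\mathcal E(2^k)$. By definition,
\begin{equation}\label{norm}
\Vert f\Vert_{\dot F_\infty^{s,q}}=\sup_{\mu\in\mathbb Z}\,\sup_{P\in\mathcal D_\mu}
\Big(\frac1{|P|}\int_P\sum_{k=\mu}^\infty|f_k(x)|^q\,dx\Big)^{1/q}.
\end{equation}
We recover the following known maximal characterizations.

\begin{corollary}
Let $0<r<q$, $\epsilon>0$, and $\sigma>d/q$. Replacing $|f_k|$ in \eqref{norm} by $\mathcal M_r^{k,\epsilon}f_k$ or by $\mathfrak M_{\sigma,2^k}f_k$ gives an equivalent quasi-norm.
\end{corollary}

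\begin{proof}
Both maximal functions dominate the continuous function $|f_k|$. For the converse, take the supremum over $\mu$ and $P$ in Theorem \ref{main} and Corollary \ref{cor}.
\end{proof}

Further applications are described in \cite[Section 2]{Park1}.

\section{\textbf{Proof of Theorem \ref{main} and Lemma \ref{peetre}}}\label{proofs}

\subsection{Proof of Theorem \ref{main}}

Let $N$ be the supremum on the right of \eqref{mainineq}; we may assume $N<\infty$. Fix $k\ge\mu$, $x\in P$, and a cube $Q\ni x$.

If $l(Q)\le l(P)$, then $Q\subset3P$, so $\langle f_k\rangle_{r,Q}\le\mathcal M_r(f_k\chi_{3P})(x)$.

If $l(Q)>l(P)$, then $2^kl(Q)>2^{k-\mu}\ge1$, so $Q$ carries a damping factor of at most $2^{-(k-\mu)\epsilon}$. Moreover, the cubes $R\in\mathcal D_\mu$ that meet $Q$ are disjoint, cover $Q$, and lie in $3Q$. By H\"older's inequality,
\begin{equation*}
\langle f_k\rangle_{r,Q}^q\le\frac1{|Q|}\int_Q|f_k|^q\,dy
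\le\frac1{|Q|}\sum_{R\in\mathcal D_\mu,\ R\cap Q\ne\emptyset}|R|\,N^q\le3^dN^q.
\end{equation*}

Applying these bounds to each of the two suprema defining $\mathcal M_r^{k,\epsilon}$, we obtain
\begin{equation*}
2^{-q}\big(\mathcal M_r^{k,\epsilon}f_k(x)\big)^q
\le\big(\mathcal M_r(f_k\chi_{3P})(x)\big)^q+3^d\,2^{-(k-\mu)\epsilon q}N^q,\qquad x\in P.
\end{equation*}
Average over $P$, use \eqref{hl} for each $k$, and sum over $k\ge\mu$. This gives
\begin{equation*}
\frac1{|P|}\int_P\sum_{k=\mu}^\infty\big(\mathcal M_r^{k,\epsilon}f_k\big)^q\,dx
\lesssim_{d,q,r}\frac1{|P|}\int_{3P}\sum_{k=\mu}^\infty|f_k|^q\,dx+\frac{N^q}{1-2^{-\epsilon q}}.
\end{equation*}
Since $3P$ is a union of $3^d$ cubes of $\mathcal D_\mu$, the first term on the right is at most $3^dN^q$. This proves \eqref{mainineq}. \qed

\subsection{Proof of Lemma \ref{peetre}}

We localize the classical inequality of Nikol'skii; see \cite[Section 1.3]{Tr}, and compare \cite[Section 2.2]{Park2}. After a translation and a dilation we may take $x=0$ and $k=0$. Choose Schwartz functions $\gamma$ and $\psi$ such that $\gamma(0)=1$, $\widehat\gamma$ is supported in $\{|\xi|\le1\}$, and $\widehat\psi=1$ on $\{|\xi|\le2A+1\}$.

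Fix $z\in\mathbb R^d$ and put $g:=f\,\gamma(\cdot-z)$. This function is bounded and rapidly decreasing, and $g=g*\psi$. Hence
\begin{equation}\label{nik}
|f(z)|\le\Vert g\Vert_{L^\infty}\lesssim\Vert g\Vert_{L^r}.
\end{equation}
Indeed, for $r\ge1$ the second inequality is H\"older's. For $r<1$ it follows from
$\Vert g\Vert_{L^\infty}\lesssim\Vert g\Vert_{L^1}\le\Vert g\Vert_{L^\infty}^{1-r}\Vert g\Vert_{L^r}^r$, because $\Vert g\Vert_{L^\infty}<\infty$.

For $j\ge0$ let $Q_j$ be the cube with center $z$ and side length $2^{j+1}(1+|z|)$. It contains the ball $\{|y-z|<2^j\}$, so the decay of $\gamma$ gives
\begin{equation*}
|\gamma(y-z)|^r\lesssim\sum_{j=0}^\infty2^{-j(\sigma r+1)}\chi_{Q_j}(y)
\end{equation*}
uniformly in $z$. Also $0\in Q_j$, $l(Q_j)>1$, and $d+\epsilon r=\sigma r$, so that
$\int_{Q_j}|f|^r\,dy\le l(Q_j)^{\sigma r}\big(\mathcal M_r^{0,\epsilon}f(0)\big)^r$. Inserting both estimates in \eqref{nik}, we find
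\begin{equation*}
|f(z)|^r\lesssim\sum_{j=0}^\infty2^{-j}(1+|z|)^{\sigma r}\big(\mathcal M_r^{0,\epsilon}f(0)\big)^r.
\end{equation*}
Divide by $(1+|z|)^{\sigma r}$ and take the supremum over $z$. \qed

\section{\textbf{Some examples}}\label{example}

Throughout this section $\mu=0$, $P=[0,1)^d$, and $\gamma$ is as in the proof of Lemma \ref{peetre}. Any $f_k$ that is not specified is zero.

\subsection{Sharpness of Theorem \ref{main}}

We first consider the dependence on $\epsilon$. The Schwartz function $\eta(x):=x_1\gamma(x)$ has Fourier support in the unit ball, and it satisfies $\langle\eta\rangle_{r,P}>0$ and $|\eta(x)|\lesssim\min(|x|,|x|^{-1})$. For $k\ge0$ put $f_k:=\eta(2^{-k}\cdot)\in\mathcal E(2^k)$. Summing two geometric series shows that
\begin{equation}\label{bounded}
\sup_{x\in\mathbb R^d}\sum_{k=0}^\infty|f_k(x)|^q<\infty.
\end{equation}
On the other hand, the cube $Q=[0,2^k)^d$ contains $P$ and satisfies $2^kl(Q)=4^k$ and $\langle f_k\rangle_{r,Q}=\langle\eta\rangle_{r,P}$. Therefore, for $x\in P$,
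\begin{equation*}
\sum_{k=0}^\infty\big(\mathcal M_r^{k,\epsilon}f_k(x)\big)^q
\ge\langle\eta\rangle_{r,P}^q\sum_{k=0}^\infty4^{-k\epsilon q}
\ge\frac{\langle\eta\rangle_{r,P}^q}{2(1-2^{-\epsilon q})}.
\end{equation*}
Thus the best constant in \eqref{mainineq} is $\approx(1-2^{-\epsilon q})^{-1/q}$, uniformly in $\epsilon>0$. The same cubes show that $\sum_{k\ge0}(\mathcal M_rf_k)^q=\infty$ on $P$ for all $0<r,q<\infty$. Together with \eqref{bounded}, this recovers \cite[Theorem 1.1]{Park1}.

Next suppose that $r\ge q$, and take $f_0:=\chi_{[0,\delta)^d}$ with $0<\delta<1$. If $x\in P$ and $t:=\max_ix_i\ge\delta$, the cube $[0,t]^d$ gives
\begin{equation*}
\big(\mathcal M_r^{0,\epsilon}f_0(x)\big)^q\ge(\delta/t)^{dq/r}\ge(\delta/t)^d.
\end{equation*}
The integral of the left side over $P$ is therefore at least $d\,\delta^d\log(1/\delta)$, while $\Vert f_0\Vert_{L^q}^q=\delta^d$. Letting $\delta\to0$ shows that \eqref{mainineq} cannot hold for all measurable functions when $r\ge q$.

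\subsection{Sharpness of Corollary \ref{cor}}

Park \cite{Park1} proved that $\sigma>d/q$ is necessary by adapting a construction of Christ and Seeger \cite{Ch_Se}. Since $\mu$ is fixed, a single bump is enough. Let $0<\sigma\le d/q$, fix $n\ge1$, and take $f_n:=\gamma(2^n\cdot)\in\mathcal E(2^n)$. Since $f_n(0)=1$,
\begin{equation*}
\int_P\big(\mathfrak M_{\sigma,2^n}f_n(x)\big)^q\,dx\ge\int_P\frac{dx}{(1+2^n|x|)^d}
\gtrsim n\,2^{-nd}\approx n\Vert f_n\Vert_{L^q}^q.
\end{equation*}
Letting $n\to\infty$ shows that the inequality of Corollary \ref{cor} fails for such $\sigma$.

\end{document}
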